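\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1.}}}

\title[Exact Left Tail of the Subcritical Derivative Martingale]{Exact Left Tail Asymptotics of the Subcritical Derivative Martingale in a Gaussian BRW}
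\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the binary Gaussian branching random walk at any subcritical inverse temperature, we determine the left tail probability of the derivative martingale limit up to a factor $1+o(1)$, with a power-law error. The formula contains log-periodic functions. We prove that the leading one is not constant outside a discrete set of temperatures, so the two-sided estimate of Chen, Huang and Ma cannot in general be turned into a limit. We also extend that estimate to non-Gaussian steps.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb T$ be the infinite binary tree with root $\varnothing$, and attach to its other vertices independent copies $\xi_v$ of a standard Gaussian variable $\xi$. The branching random walk (BRW) assigns to $u\in\mathbb T$ the sum $S_u$ of the $\xi_v$ along the path from the root to $u$. Writing $|u|$ for the length of this path, the \emph{additive} and \emph{derivative martingales} are
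\[
W_n(\beta)=2^{-n}\sum_{|u|=n}e^{\beta S_u-\frac{\beta^2}2n},\qquad
D_n(\beta)=W_n'(\beta)=2^{-n}\sum_{|u|=n}(S_u-\beta n)e^{\beta S_u-\frac{\beta^2}2n}.
\]
In the subcritical regime $0<\beta<\beta_c:=\sqrt{2\ln2}$ they have non-degenerate limits $W_\infty(\beta)$ and $D_\infty(\beta)$. If the walk starts from $x$ rather than $0$, the second limit becomes $D^{[x]}_\infty(\beta)=e^{\beta x}(D_\infty(\beta)+xW_\infty(\beta))$.

Put $\gamma=(\beta_c/\beta)^2$. Chen, Huang and Ma \cite[Theorem 1.1]{CHM} proved that, for every $\beta\in(0,\beta_c)$,
\begin{equation}\label{eq:CHM}
c\,e^{-Cy^\gamma}\le\PP(D_\infty(\beta)<-y)\le Ce^{-cy^\gamma},\qquad y\ge1 .
\end{equation}
This identifies the logarithm of the probability up to a bounded factor. Our main theorem gives an equivalent of the probability itself.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,\beta_c)$. There are real-analytic functions $H>0$ and $K$ on $\R$, both periodic with period $\beta^2/2$, for which the following holds. Set
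\[
I(y)=y^\gamma H(\ln y),\qquad \mu(y)=\frac2\beta\ln y+K(\ln y).
\]
Then $I'>0$ and $I''>0$, and for all $\kappa\in(0,\gamma)$ and $A>0$,
\begin{equation}\label{eq:main}
\PP\big(D^{[x]}_\infty(\beta)<-y\big)=\sqrt{\frac2\pi}\,\frac{\sqrt{I''(y)}}{I'(y)}\,
\exp\Big(-I(y)-\frac{(\mu(y)-x)^2}2\Big)\big(1+O(y^{-\kappa})\big)
\end{equation}
as $y\to\infty$, uniformly in $|x|\le A\ln y$. Moreover, $D^{[x]}_\infty(\beta)$ has a smooth density, whose value at $-y$ is given by the right-hand side of \eqref{eq:main} multiplied by $I'(y)$.
\end{theorem}

For $x=0$ this says that, with one more $\beta^2/2$-periodic function $K_1$,
\[
-\ln\PP(D_\infty(\beta)<-y)=y^\gamma H(\ln y)+\frac{2(\ln y)^2}{\beta^2}+\Big(\frac\gamma2+\frac{2K(\ln y)}\beta\Big)\ln y+K_1(\ln y)+O(y^{-\kappa}).
\]
The next theorem shows that the leading term really oscillates.

\begin{theorem}\label{thm:osc}
Let $\mathcal E$ be the set of $\beta\in(0,\beta_c)$ for which $H$ is constant. Then $\mathcal E$ has no accumulation point in $[0,\beta_c)$. In particular, for all small $\beta$, and for all but countably many $\beta\in(0,\beta_c)$, the quantity $y^{-\gamma}\ln\PP(D_\infty(\beta)<-y)$ has no limit as $y\to\infty$.
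\end{theorem}

We do not use \eqref{eq:CHM}. The a priori estimate that replaces it has a short proof which is insensitive to the law of the steps, and this gives a third result.

\begin{theorem}\label{thm:general}
Let $\xi$ be any non-constant real random variable, and let $\psi(b)=\ln\E e^{b\xi}$. Let $\beta>0$ be such that $\psi(b)<\infty$ for some $b>\beta$ and
\[
\gamma:=\frac{\ln2}{\beta\psi'(\beta)-\psi(\beta)}>1 .
\]
Define $W_n(\beta)=2^{-n}\sum_{|u|=n}e^{\beta S_u-n\psi(\beta)}$ and $D_n=W_n'$. Then $D_n(\beta)$ converges almost surely, and its limit satisfies \eqref{eq:CHM} with this $\gamma$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:general} makes no assumption on the left tail of $\xi$. In Theorem~\ref{thm:osc} we expect $\mathcal E$ to be empty, but we do not prove this. Theorem~\ref{thm:main} has no exceptional values of $\beta$.
\end{remark}

\subsection{Motivations and related works}
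The question comes from the construction of the quantum Mabuchi path integral by Lacoin, Rhodes and Vargas \cite{LRV22}. That construction needs negative exponential moments of derivative Gaussian multiplicative chaos, and the exponent $\gamma$ is conjectured there. The BRW is the hierarchical version of this problem, and it is the only version treated here. Bonnefont and Vargas \cite{BV23} proved the lower bound in \eqref{eq:CHM} for all $\beta<\beta_c$ and the upper bound for $\beta<\beta_c/2$. The remaining range was reached in \cite{CHM}, through large deviations of level sets and a recursion on moments.

Log-periodic tails are classical for limits of supercritical Galton--Watson processes; see Harris \cite{Har48} and Biggins and Bingham \cite{BB93}. In that setting, exact asymptotics in the B\"ottcher case are due to Fleischmann and Wachtel \cite{FW09}, and the oscillations are studied by Costin and Giacomin \cite{CG13}. Those works iterate a map of one complex variable, whereas here a map on a space of functions has to be iterated. A close relative of our problem is the Gaussian BRW conditioned to have positive leaves, analysed by Fels, Hartung and Louidor \cite{FHL}. Log-periodic quantities appear there too, and the authors ask whether they are degenerate.

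\subsection{Proof ideas}
Following \cite{CHM}, we change sign, $Z^{[x]}=-D^{[x]}_\infty(\beta)$, and treat all starting points together. Let $q=e^{\beta^2/2}/2<1$ and $G_z(x)=\E e^{zZ^{[x]}}$. The branching recursion used in \cite{CHM} becomes
\begin{equation}\label{eq:rec}
G_{zq^{-n}}(x)=T^nG_z(x-n\beta),\qquad\text{where}\quad Tg(x)=\big(\E g(x+\xi)\big)^2 .
\end{equation}
The map $T$ fixes $g_*(x)=2e^{-x^2/2}$, which is known as the Gaussian solution of the $2$-adic string equation \cite{BFOW}. We prove that $T^nG_z$ is asymptotic to $e^{2^nh(z)}g_*(\cdot-m(z))$ for $z$ near the positive axis. The function $I$ is the Legendre transform of $h$. The term $(\ln y)^2$ arises because \eqref{eq:rec} evaluates the Gaussian at distance about $n\beta$ from its centre.

The main difficulty is to show that the orbit ever comes close to a Gaussian. For this we follow one ray of the tree under the tilted measure, a device also used in \cite{FHL}. Along the ray we find a martingale whose increments measure how far $T^kG_\lambda$ is from a multiple of a translate of $g_*$. The ray is localized, so the variance of this martingale cannot grow linearly, and some increment must be small.

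From then on a linearization at $g_*$ applies, in the spirit of the work of Bleher and Sinai on hierarchical models \cite{BS73}. It yields an exponential rate and analytic dependence on the data. Theorem~\ref{thm:main} follows by a saddle point computation, as in \cite{FW09}. For Theorem~\ref{thm:osc} we let $\beta\to0$, where the model becomes quadratic and explicit, and then use analyticity in $\beta$.

\medskip
\noindent\textbf{Outline of the paper.}
The a priori bounds and the proof of Theorem~\ref{thm:general} are in \S\ref{sec:bounds}. The asymptotics of $G_z$ are found in \S\ref{sec:laplace}. Theorems~\ref{thm:main} and~\ref{thm:osc} are proved in \S\ref{sec:tail} and \S\ref{sec:osc}. Three perturbative lemmas are proved in the appendix.

\subsection{Notation convention}\label{sec:notation}
Positive constants $c,C$ may change from one occurrence to the next. We write $W=W_\infty(\beta)$, $Z=Z^{[0]}$, $f(x)=-xe^{\beta x}$ and $\gamma'=\gamma/(\gamma-1)$. Thus $(2q)^\gamma=q^{-\gamma'}=2$. The standard Gaussian density is $\phi$.
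\begin{itemize}[leftmargin=*]
\item $\cC$ is the space of bounded continuous functions $\R\to\CC$ with the supremum norm $\|\cdot\|$. By Cauchy's estimates, a locally bounded map into a space with a (weighted) supremum norm is holomorphic as soon as its point evaluations are.
\item For $\re\sigma>0$, $P_\sigma$ is convolution with $(2\pi\sigma)^{-1/2}e^{-x^2/2\sigma}$, and $T_\sigma g=(P_\sigma g)^2$. The function $g_*^\sigma(x)=2e^{-x^2/2\sigma}$ is fixed by $T_\sigma$. We omit $\sigma$ when it equals $1$. For $g\in\cC$, the function $T_\sigma g$ is entire and bounded on horizontal strips. On such functions $T_\sigma$ commutes with complex translations. The map $(\sigma,w,g)\mapsto T_\sigma g(\cdot+w)\in\cC$ is holomorphic.
\item A function $g\ge0$ is \emph{unimodal} if its superlevel sets are intervals. For bounded $g$, this property is preserved by pointwise limits, by squaring, and by $P$ (apply Ibragimov's theorem \cite{Ibr56} to $g\mathbf 1_{[-R,R]}$ and let $R\to\infty$). If unimodal functions converge locally uniformly to a non-zero function that vanishes at infinity, then they converge uniformly.
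\end{itemize}
We use two known facts about the Gaussian BRW. Almost surely, $W_n$ converges locally uniformly in a complex neighbourhood of $(-\beta_c,\beta_c)$, so that $W_\infty$ is analytic there and $D_\infty=W_\infty'$ \cite{Big92}. For $\beta\in(0,\beta_c)$, $W$ is positive and has finite negative moments of all orders \cite{Mol96}.

\section{Uniform bounds for the Laplace transform}\label{sec:bounds}

\subsection{Exponential moments}\label{sec:expmom}
In this subsection and the next we work in the setting of Theorem~\ref{thm:general}, which contains the Gaussian case. Put $q=2^{1/\gamma-1}$, $\zeta=\xi-\psi'(\beta)$ and $\cP g(x)=\E g(x+\zeta)$. Then $2q\E e^{\beta\zeta}=1$ and $\E[\zeta e^{\beta\zeta}]=0$, so $2q\cP f=f$. Hence
\[
Z_n^{[x]}:=q^n\sum_{|u|=n}f\big(x+S_u-n\psi'(\beta)\big)=-e^{\beta x}\big(D_n(\beta)+xW_n(\beta)\big)
\]
is a martingale. The function $p\mapsto2q^p\E e^{p\beta\zeta}$ has value $1$ and derivative $\ln q<0$ at $p=1$. We can therefore fix $p\in(1,2)$ with $2q^p\E e^{p\beta\zeta}<1$ and $\E[|\zeta|^pe^{p\beta\zeta}]<\infty$. In the Gaussian case every $p\in(1,\gamma\wedge2)$ qualifies.

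\begin{lemma}\label{lem:expmom}
$Z_n^{[x]}$ converges almost surely and in $L^p$ to a limit $Z^{[x]}$, whose $L^p$ norm is locally bounded in $x$. Moreover,
\[
\sup_{n,x}\E e^{\lambda Z_n^{[x]}}\le\exp\big(C(1+\lambda^{\gamma'})\big),\qquad\lambda>0,
\]
and the same bound holds for $Z^{[x]}$.
\end{lemma}

\begin{proof}
We build a barrier, modelled on the usual subsolutions of the F-KPP equation.

\step1 Let $\ell_\lambda(x)=\lambda xe^{\beta x}$ and $r_\lambda(x)=\lambda(|x|+R)e^{\beta x}$, with $R$ so large that
\[
\theta:=2q^p\,\E\big[(1+|\zeta|/R)^pe^{p\beta\zeta}\big]<1.
\]
Then
\begin{equation}\label{eq:lin}
2\cP\ell_{q\lambda}=\ell_\lambda,\qquad 2\cP(r_{q\lambda}^p)\le\theta r_\lambda^p .
\end{equation}
Given the first $n$ generations, $Z^{[x]}_{n+1}-Z^{[x]}_n$ is a sum of $2^n$ independent centred terms. The von Bahr--Esseen inequality $\E|\sum X_i|^p\le2\sum\E|X_i|^p$ for such sums \cite{vBE} and \eqref{eq:lin} give $\E|Z^{[x]}_{n+1}-Z^{[x]}_n|^p\le C\theta^nr_1(x)^p$. This proves the first assertion.

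\step2 Set $a=1/(1-\theta)$. Choose $B>0$ with $\PP(\zeta>-B)\ge0.9$ and $\eta\in(0,1)$ with $a2^p\eta^{p-1}\le1/2$, and put $\delta=q\eta e^{-\beta B}/4$. Let $x_\lambda$ solve $\ell_\lambda(x_\lambda)=\eta$. Take $\lambda_0$ so small that, for $\lambda\le\lambda_0$, we have $x_\lambda\ge2(R+B)$ and $r_\lambda\le\delta/20$ on $(-\infty,R]$. For such $\lambda$ define
\[
w_\lambda=\ell_\lambda-ar_\lambda^p,\qquad
v_\lambda=\begin{cases}w_\lambda&\text{on }(-\infty,x_\lambda],\\ \max(w_\lambda,\delta)&\text{on }(x_\lambda,\infty).\end{cases}
\]
Wherever $v_\lambda=w_\lambda$, either $r_\lambda\le2\eta$ or $w_\lambda>0$. In both cases $ar_\lambda^{p-1}\le1$, and so $|\ell_\lambda|\le r_\lambda\le1$. On $[R,x_\lambda]$ we have $r_\lambda\le2\ell_\lambda$, hence $w_\lambda\ge\ell_\lambda/2$. It follows that
\begin{equation}\label{eq:v}
-\delta/10\le v_\lambda\le1\ \text{ on }\R,\qquad v_{q\lambda}\ge\delta\ \text{ on }[x_\lambda-B,\infty).
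\end{equation}

\step3 Let $\chi(t)=2t-t^2$, which increases on $(-\infty,1]$. We claim that
\begin{equation}\label{eq:barrier}
1-e^{-\ell_\lambda}\ge v_\lambda,\qquad \chi(\cP v_{q\lambda})\ge v_\lambda .
\end{equation}
Consider first a point where $v_\lambda=w_\lambda$. There $1-e^{-\ell_\lambda}\ge\ell_\lambda-\ell_\lambda^2\ge w_\lambda$. By \eqref{eq:lin}, $\cP v_{q\lambda}\ge t:=(\ell_\lambda-\theta ar_\lambda^p)/2$. Since $|t|\le r_\lambda\le1$, we get $\chi(t)\ge\ell_\lambda-(\theta a+1)r_\lambda^p=w_\lambda$. At any other point, $x>x_\lambda$ and $v_\lambda=\delta$. There $1-e^{-\ell_\lambda}\ge\eta/2\ge\delta$, while \eqref{eq:v} gives $\cP v_{q\lambda}\ge0.8\delta$, and $\chi(0.8\delta)\ge\delta$. This proves \eqref{eq:barrier}.

The functions $G_{n,\lambda}(x)=\E e^{\lambda Z_n^{[x]}}$ satisfy
\begin{equation}\label{eq:recn}
G_{0,\lambda}=e^{-\ell_\lambda},\qquad G_{n+1,\lambda}=(\cP G_{n,q\lambda})^2 .
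\end{equation}
By induction, \eqref{eq:barrier} gives $G_{n,\lambda}\le1-v_\lambda\le2$ for all $n$ and all $\lambda\le\lambda_0$. By Jensen's inequality $G_{n,\lambda}$ increases with $n$, so \eqref{eq:recn} yields $G_{n,\lambda}\le2^{2^k}$ for $\lambda\le\lambda_0q^{-k}$. This is the stated bound, and Fatou's lemma extends it to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
The upper bound follows from Lemma~\ref{lem:expmom} and Markov's inequality with $\lambda=cy^{\gamma-1}$.

For the lower bound we confine all particles, as in \cite{BV23,CHM}. Since $\zeta$ takes both signs, there are $0<b<B$ and $p_0>0$ such that $\zeta$ lies in each of $[b,B]$ and $[-B,-b]$ with probability at least $p_0$. Call $S_u-|u|\psi'(\beta)$ the position of $u$. Up to generation $n$, require each centred step to lie in $[-B,-b]$ if the position of the parent is at least $-2B$, and in $[b,B]$ otherwise. This event has probability at least $p_0^{2^{n+1}}$.

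On this event, all positions in generation $n\ge1$ lie in $[-3B,-b]$, so $Z_n^{[0]}\ge c(2q)^n$. By the von Bahr--Esseen inequality, the conditional $L^p$ norm of $Z-Z_n^{[0]}$ is at most $Cq^n2^{n/p}=o((2q)^n)$. Thus $\PP(Z>c(2q)^n/2)\ge p_0^{2^{n+1}}/2$ for large $n$. As $(2q)^\gamma=2$, the theorem follows.\qed

\subsection{Shape of the Laplace transform}
From now on the steps are Gaussian. As in \cite{LRV22}, we split off the spatial average $N=\sum_{v\ne\varnothing}2^{-|v|}\xi_v$. It is a standard Gaussian variable, independent of the field $\widetilde S_u=S_u-(1-2^{-|u|})N$. The analogues of $W_n$ and $Z_n^{[0]}$ for $\widetilde S$ converge to $\widetilde W=e^{-\beta N}W$ and $\widetilde Z=e^{-\beta N}(Z+NW)$. These two variables are therefore independent of $N$, and
\begin{equation}\label{eq:N}
Z^{[x]}=e^{\beta(x+N)}\big(\widetilde Z-(x+N)\widetilde W\big),\qquad\text{whence}\qquad G_z(x)=\E\big[e^{xN-x^2/2}e^{zZ}\big].
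\end{equation}
By Lemma~\ref{lem:expmom}, $G_z\in\cC$ for $\re z\ge0$, and $z\mapsto G_z$ is holomorphic for $\re z>0$. The branching property gives \eqref{eq:rec} for $\re z\ge0$.

\begin{lemma}\label{lem:shape}
For $\lambda>0$, the function $G_\lambda$ is smooth, positive and unimodal, with $G_\lambda(-\infty)=1$, $G_\lambda(+\infty)=0$ and $(\ln G_\lambda)''\ge-1$. The limit $h(\lambda)=\lim_n2^{-n}\ln\|T^nG_\lambda\|$ exists and is positive. It satisfies
\begin{equation}\label{eq:h}
h(\lambda/q)=2h(\lambda),\qquad e^{h(\lambda)}\le\|G_\lambda\|\le2e^{h(\lambda)},\qquad h(\lambda)\ge\frac\lambda{\beta e}-\ln2 .
\end{equation}
\end{lemma}

\begin{proof}
The variables $e^{\lambda Z_n^{[x]}}$ and $e^{\lambda Z^{[x]}}$ are bounded in $L^2$. Hence $G_\lambda$ is the pointwise limit of the functions in \eqref{eq:recn}, which are unimodal. Its limits at infinity follow because $Z^{[x]}=e^{\beta x}(Z-xW)$ tends to $0$ as $x\to-\infty$ and to $-\infty$ as $x\to+\infty$. By \eqref{eq:N}, $e^{x^2/2}G_\lambda(x)$ is the Laplace transform of a positive measure, so it is smooth and log-convex.

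Jensen's inequality gives $G_\lambda(-1/\beta)\ge e^{\lambda/(\beta e)}>1$, so $G_\lambda$ attains its maximum at some $x_0$. Then $G_\lambda\ge\frac12\|G_\lambda\|\,g_*(\cdot-x_0)$, and therefore $\frac12\|G_\lambda\|^2\le\|TG_\lambda\|\le\|G_\lambda\|^2$. In view of \eqref{eq:rec}, the sequence $2^{-n}\ln\|T^nG_\lambda\|$ decreases and $2^{-n}\ln(\|T^nG_\lambda\|/2)$ increases. This gives the existence of $h$ and \eqref{eq:h}. The first and third relations in \eqref{eq:h} imply $h>0$.
\end{proof}

\section{Asymptotics of the Laplace transform}\label{sec:laplace}

Let $J=[1,1/q]$. The goal of this section is the following statement.

\begin{proposition}\label{prop:laplace}
The function $h$ is real-analytic, and there is a real-analytic $m:(0,\infty)\to\R$ with $m(\lambda/q)=m(\lambda)+\beta$ for which the following holds. For $\rho\in(\frac12,1)$ and $A>0$, the functions $h$ and $m$ extend holomorphically to a complex neighbourhood of $J$, and
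\[
G_{zq^{-n}}(x)=2\exp\Big(2^nh(z)-\tfrac12\big(x-n\beta-m(z)\big)^2\Big)\big(1+O(\rho^n)\big)
\]
as $n\to\infty$, uniformly for $z$ in this neighbourhood and $|x|\le An$.
\end{proposition}

It rests on three lemmas. The first brings the orbit near $g_*$, the second keeps it there, and the third converts absolute errors into relative errors far from the centre.

\begin{lemma}\label{lem:global}
For every $\lambda>0$,
\[
\inf_{j\ge0,\ x_0\in\R}\big\|e^{-2^jh(\lambda)}T^jG_\lambda(x_0+\cdot)-g_*\big\|=0 .
\]
\end{lemma}

\begin{lemma}\label{lem:local}
Let $\rho\in(\frac12,1)$. There are an open neighbourhood $\cU$ of $(1,g_*)$ in $\CC\times\cC$ and bounded holomorphic functions $\mathsf h,\mathsf m$ on $\cU$, real when $\sigma$ and $g$ are real, such that
\[
\big\|e^{-2^n\mathsf h(\sigma,g)}\,T_\sigma^ng\big(\cdot+\mathsf m(\sigma,g)\big)-g^\sigma_*\big\|\le C\rho^n,\qquad(\sigma,g)\in\cU,\ n\ge1 .
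\]
\end{lemma}

\begin{lemma}\label{lem:relative}
For $\eps\in\cC$, $k\ge1$ and $w\in\CC$,
\[
\Big|\frac{T^k(g_*+\eps)(w)}{g_*(w)}-1\Big|\le e^{(\im w)^2/2}\Big[\Big(1+2^{k/2}e^{2^{-k-1}(\re w)^2}\|\eps\|\Big)^{2^k}-1\Big].
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:laplace} admitting Lemmas~\ref{lem:global}--\ref{lem:relative}]
Fix $\lambda_0>0$. By Lemma~\ref{lem:global}, there are $j$ and $x_0$ such that $g^z:=e^{-2^jh(\lambda_0)}T^jG_z(x_0+\cdot)$ satisfies $(1,g^z)\in\cU$ for $z=\lambda_0$, and hence for all $z$ in a disc centred at $\lambda_0$. On this disc put
\[
\tilde h(z)=h(\lambda_0)+2^{-j}\mathsf h(1,g^z),\qquad m(z)=x_0+\mathsf m(1,g^z).
\]
By Lemma~\ref{lem:local}, for $n>j$,
\begin{equation}\label{eq:abs}
\eps_{n,z}:=e^{-2^n\tilde h(z)}T^nG_z(\cdot+m(z))-g_*\quad\text{satisfies}\quad\|\eps_{n,z}\|\le C\rho^n .
\end{equation}
For real $z$, both $\tilde h(z)$ and $m(z)$ are real. Then \eqref{eq:abs} shows that $\tilde h(z)=h(z)$, and it determines $m(z)$ uniquely. So the local definitions agree and give real-analytic functions on $(0,\infty)$. The identity $T^nG_{\lambda/q}=T^{n+1}G_\lambda(\cdot-\beta)$ gives $m(\lambda/q)=m(\lambda)+\beta$. By compactness, \eqref{eq:abs} holds uniformly in a complex neighbourhood of $J$, on which $m$ is bounded.

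Now take $k=\lceil2\log_2n\rceil$ and $w=x-n\beta-m(z)$. By \eqref{eq:rec},
\[
e^{-2^nh(z)}G_{zq^{-n}}(x)=T^k(g_*+\eps_{n-k,z})(w).
\]
Both $\im w$ and $2^{-k}(\re w)^2$ are bounded. By Lemma~\ref{lem:relative}, the right-hand side equals $g_*(w)$ up to a relative error $O(2^{3k/2}\rho^{n-k})=O(n^5\rho^n)$. The factor $n^5$ is removed by running the argument with a smaller $\rho$.
\end{proof}

Lemmas~\ref{lem:local} and~\ref{lem:relative} are proved in the appendix. We turn to the main point.

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Put $\delta_k=e^{-2^kh(\lambda)}$, $g_k=\delta_kT^kG_\lambda$ and $F_k=\ln g_k$. By \eqref{eq:rec} and Lemma~\ref{lem:shape}, $g_k$ is unimodal and
\[
g_{k+1}=Tg_k,\qquad1\le\|g_k\|\le2,\qquad F_k''\ge-1,\qquad g_k(-\infty)=\delta_k,\qquad g_k(+\infty)=0.
\]
Also $\delta_k\to0$. Optimizing over $t$ in $\ln2\ge F_k(x)+tF_k'(x)-t^2/2$ gives
\begin{equation}\label{eq:grad}
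e^{F_k'(x)^2/2}\le2/g_k(x).
\end{equation}
In particular the $g_k$ are uniformly Lipschitz. In this proof, $C$ denotes absolute constants.

\step1 Fix $j<n$. We define a Markov chain $X_n,X_{n-1},\dots,X_j$. The point $X_n$ is a maximizer of $g_n$. Given $X_{k+1}=x$, the variable $X_k$ has density $\phi(y-x)g_k(y)/Pg_k(x)$. Then
\[
\E\big[g_k(X_k)^{-1}\mid X_{k+1}\big]=Pg_k(X_{k+1})^{-1}=g_{k+1}(X_{k+1})^{-1/2}.
\]
Since $g_n(X_n)\ge1$, Jensen's inequality and induction give
\begin{equation}\label{eq:loc}
\E\big[g_k(X_k)^{-1}\big]\le1,\qquad j\le k\le n.
\end{equation}

\step2 The derivative of $Pg_k$ can be put on either factor of the convolution. As $F_{k+1}=2\ln Pg_k$, this gives
\[
\E[X_k-X_{k+1}\mid X_{k+1}]=\tfrac12F_{k+1}'(X_{k+1})=\E[F_k'(X_k)\mid X_{k+1}].
\]
Hence $M_k=X_k+F_k'(X_k)$ is a martingale as $k$ decreases. Let $\Delta_k=M_k-M_{k+1}$. By \eqref{eq:grad} and \eqref{eq:loc},
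\[
\E e^{F_k'(X_k)^2/2}\le2,\qquad\E|X_k-X_{k+1}|^4\le2\,\E[\xi^4]\,\E\big[g_{k+1}(X_{k+1})^{-1/2}\big]\le6 .
\]
So $\E\Delta_k^4\le C$. By Burkholder's inequality, $Y=M_j-M_n$ satisfies $\E Y^4\le C(n-j)^2$.

\step3 The set $\{g_j\ge2\delta_j\}$ is compact, and by \eqref{eq:loc} it contains $X_j$ with probability at least $1-2\delta_j$. So $\PP(|M_j|>B_j)\le2\delta_j$ for some $B_j$ that does not depend on $n$. Let $Y'$ be an independent copy of $Y$. Since $M_n$ is deterministic, the Cauchy--Schwarz inequality gives
\[
2\sum_{k=j}^{n-1}\E\Delta_k^2=\E(Y-Y')^2\le4B_j^2+C(n-j)\sqrt{\delta_j}.
\]
For $n$ large, there is therefore $k\in[j,n)$ with $\E\Delta_k^2\le C\sqrt{\delta_j}$. By \eqref{eq:loc}, $g_{k+1}(X_{k+1})\ge1/2$ with probability at least $1/2$. Thus we can find $x$ such that
\[
g_{k+1}(x)\ge1/2,\qquad\E[\Delta_k^2\mid X_{k+1}=x]\le C\sqrt{\delta_j}.
\]
Put $u_j=g_k(x+\cdot)$ and $b_j=F_{k+1}'(x)$. Then $Pu_j(0)\ge2^{-1/2}$, and $|b_j|\le C$ by \eqref{eq:grad}. Writing out the conditional expectation and using $u_j\le2$, we obtain
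\begin{equation}\label{eq:ode}
\int\big(u_j'(y)+(y-b_j)u_j(y)\big)^2\phi(y)\,dy\le C\sqrt{\delta_j}.
\end{equation}

\step4 Let $j\to\infty$. Along a subsequence, $b_j\to b$ and $u_j\to u$ locally uniformly, with $Pu(0)>0$. By \eqref{eq:ode}, $u'+(y-b)u=0$ in the sense of distributions. So $u=c\,g_*(\cdot-b)$ for some $c>0$, and by unimodality the convergence is uniform. For every $r$, it follows that $2c^{2^r}=\|T^ru\|=\lim_j\|T^ru_j\|\in[1,2]$. This forces $c=1$.
\end{proof}

\section{Exact asymptotics of the tail probability}\label{sec:tail}

\subsection{Decay away from the real axis}

\begin{lemma}\label{lem:off}
Let $A>0$. For all large $n$, all $\lambda\in J$, $t\in\R$ and $|x|\le An$,
\[
|G_{(\lambda+it)q^{-n}}(x)|\le\frac C{1+t^2}\exp\big(2^nh(\lambda)-c\,2^n(t^2\wedge1)\big).
\]
Moreover, each $Z^{[x]}$ has a smooth density.
\end{lemma}

\begin{proof}
We treat in turn the imaginary axis, bounded $t$, and large $t$.

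\step1 We show that, for every $R>0$,
\begin{equation}\label{eq:cf}
|G_{it}(x)|\le C_R\,(|t|e^{\beta x})^{-R},\qquad t\ne0,\ x\in\R .
\end{equation}
First, $|\E\exp(i\tau e^{\beta N}(b-N))|\le C|\tau|^{-1/2}$ uniformly in $b\in\R$. Indeed, the derivative of $e^{\beta s}(b-s)$ is $\beta e^{\beta s}(b'-s)$ with $b'=b-1/\beta$. The interval $|s-b'|\le\eps$ contributes $O(\eps)$. Outside it, $\phi(s)e^{-\beta s}/(b'-s)$ has supremum and total variation $O(1/\eps)$, so an integration by parts gives $O(1/(\eps|\tau|))$. Take $\eps=|\tau|^{-1/2}$.

By independence, $\E W^{-1/2}=\E e^{-\beta N/2}\,\E\widetilde W^{-1/2}$, so $\E\widetilde W^{-1/2}<\infty$. Conditioning on $(\widetilde Z,\widetilde W)$ in \eqref{eq:N} now gives \eqref{eq:cf} for $R=1/2$. By \eqref{eq:rec} with $n=1$, the bound for $R$ implies the bound for $2R$. Since $|G_{it}|\le1$, it holds for all $R$. In particular $Z^{[x]}$ has a smooth density.

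\step2 By \eqref{eq:h}, we can fix $j$ such that $e^{-h(\nu)}\le1/4$ for all $\nu\in q^{-j}J$. For these $\nu$, Jensen's inequality gives $G_\nu\le\max(1,G_{q^{-j-1}})$. So there is a compact interval $J_0$, independent of $\nu$, outside which $g:=e^{-h(\nu)}G_\nu\le1/2$. Recall that $g\le2$ everywhere.

Choose $B$ such that $E=\{|N|\le B,|Z|\le B\}$ has positive probability. Given $E$, the variable $Z$ is bounded and has a density, so $\PP(E)-|\E[e^{itZ};E]|\ge c(t^2\wedge1)$. For $x\in J_0$, the weight $e^{xN-x^2/2+\nu Z}$ is at least $c_1\mathbf 1_E$ for some $c_1>0$. Hence, by \eqref{eq:N},
\[
|G_{\nu+it}(x)|\le G_\nu(x)-c_1\big(\PP(E)-|\E[e^{itZ};E]|\big)\le4^{-s}G_\nu(x),\qquad x\in J_0,
\]
where $s=c_2(t^2\wedge1)$ and $c_2\in(0,1)$ is a constant. Considering $J_0$ and its complement separately, we get $e^{-h(\nu)}|G_{\nu+it}|\le2^{-s}g^{1-s}$ on all of $\R$. By Jensen's inequality, $T^r(g^{1-s})\le(T^rg)^{1-s}\le2$. Taking $\nu=\lambda q^{-j}$ and $r=n-j$, we obtain
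\begin{equation}\label{eq:off1}
\|G_{(\lambda+it)q^{-n}}\|\le2\exp\big(2^nh(\lambda)-c_32^n(t^2\wedge1)\big),\qquad n\ge j .
\end{equation}
This proves the lemma for $|t|\le4$.

\step3 Let $|t|>4$, so that $|t|>2\lambda$. Consider the square with centre $(\lambda+it)q^{-n}$ whose left side lies on the imaginary axis. On this square $|G_z(x)|\le\|G_{2\lambda q^{-n}}\|\le e^{C_02^n}$. On its left side $|z|\ge|t|/2$, and this side has harmonic measure $1/4$ seen from the centre. Since $z\mapsto\ln|G_z(x)|$ is subharmonic, \eqref{eq:cf} gives
\begin{equation}\label{eq:off2}
|G_{(\lambda+it)q^{-n}}(x)|\le C_R'\,e^{C_02^n}\big(|t|e^{-\beta An}\big)^{-R/4},
\end{equation}
where $C_0$ does not depend on $R$. Fix $\theta\in(0,1)$ with $\theta(C_0+c_3)\le c_3/2$, and take $R=8/\theta$. The geometric mean of \eqref{eq:off1} and \eqref{eq:off2}, with weights $1-\theta$ and $\theta$, is at most $Ct^{-2}\exp(2^nh(\lambda)-c_32^{n-1}+2\beta An)$. This completes the proof.
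\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: the saddle point}
We first define $I$ and $\mu$, and then invert the Laplace transform.

\step1 Proposition~\ref{prop:laplace} and Lemma~\ref{lem:off} at $x=0$ give $\re h(\lambda+it)\le h(\lambda)-ct^2$ for $\lambda\in J$ and small $t$. Hence $h''>0$ on $J$, and by scaling on $(0,\infty)$. Since $h'(\lambda/q)=e^{\beta^2/2}h'(\lambda)$, the map $h'$ is an increasing analytic diffeomorphism of $(0,\infty)$. For $y>0$, let $\Lambda$ solve $h'(\Lambda)=y$, and define
\[
I(y)=\Lambda y-h(\Lambda),\qquad\mu(y)=m(\Lambda).
\]
Then $I'(y)=\Lambda>0$ and $I''(y)=1/h''(\Lambda)>0$. Moreover $I(e^{\beta^2/2}y)=2I(y)$, which forces $I>0$, and $\mu(e^{\beta^2/2}y)=\mu(y)+\beta$. So $I$ and $\mu$ have the form stated in the theorem.

\step2 Write $\Lambda=\lambda q^{-n}$ with $\lambda\in J$. Then $y=(2q)^nh'(\lambda)$, so $2^n$ is of order $y^\gamma$ and $|x|=O(n)$. Choose $\rho>1/2$ with $\rho^n=O(y^{-\kappa})$. Let $p_x$ be the density of $Z^{[x]}$, and write $z=\lambda+it$. Lemma~\ref{lem:off} justifies Fourier inversion and then integration over $(y,\infty)$:
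\[
p_x(y)=\frac{q^{-n}}{2\pi}\int_\R G_{zq^{-n}}(x)e^{-2^nzh'(\lambda)}dt,\qquad
\PP(Z^{[x]}>y)=\frac1{2\pi}\int_\R G_{zq^{-n}}(x)e^{-2^nzh'(\lambda)}\frac{dt}z .
\]
Consider the second integral. By Lemma~\ref{lem:off}, the range $|t|>n^22^{-n/2}$ contributes $O(e^{-I(y)-cn^4})$. This will be negligible, because $(\mu(y)-x)^2=O(n^2)$.

In the remaining range put $t=2^{-n/2}s$. By Proposition~\ref{prop:laplace} and Taylor's formula, the integrand equals
\[
\frac2\lambda\,e^{-I(y)-(\mu(y)-x)^2/2}\,e^{-h''(\lambda)s^2/2}\Big(1+2^{-n/2}(\alpha_1s+\alpha_3s^3)+O(n^{12}2^{-n}+\rho^n)\Big),
\]
where $\alpha_1=O(n)$ and $\alpha_3=O(1)$ do not depend on $s$. The odd terms integrate to zero over $|s|\le n^2$. Therefore
\[
\PP(Z^{[x]}>y)=\frac{2\,e^{-I(y)-(\mu(y)-x)^2/2}}{\sqrt{2\pi\,2^n\lambda^2h''(\lambda)}}\big(1+O(\rho^n)\big).
\]
Since $2^n\lambda^2h''(\lambda)=\Lambda^2h''(\Lambda)=I'(y)^2/I''(y)$, this is \eqref{eq:main}. The same computation for $p_x(y)$ gives the additional factor $\lambda q^{-n}=I'(y)$.\qed

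\section{Oscillation of the leading term}\label{sec:osc}

We now let $\beta$ vary and write $h_\beta$ for $h$. By Legendre duality, $\beta\in\mathcal E$ if and only if $h_\beta(\lambda)$ is a constant multiple of $\lambda^{\gamma'}$.

\begin{lemma}\label{lem:small}
The set $\mathcal E$ does not accumulate at $0$.
\end{lemma}

\begin{lemma}\label{lem:analytic}
For each real $s\ge1$, the function $\beta\mapsto h_\beta(\beta q^s)$, where $q=e^{\beta^2/2}/2$, is real-analytic on $(0,\beta_c)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:osc} admitting Lemmas~\ref{lem:small} and~\ref{lem:analytic}]
The function $\Theta(\beta,s)=2^sh_\beta(\beta q^s)$ is $1$-periodic in $s$, and it is constant in $s$ exactly when $\beta\in\mathcal E$. By Lemma~\ref{lem:small}, there are $s_1,s_2\ge1$ such that $\Theta(\cdot,s_1)-\Theta(\cdot,s_2)$ is not identically zero. By Lemma~\ref{lem:analytic}, its zeros do not accumulate in $(0,\beta_c)$, and they include $\mathcal E$. Accumulation of $\mathcal E$ at $0$ is excluded by Lemma~\ref{lem:small}.
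\end{proof}

Lemma~\ref{lem:analytic} is proved in the appendix.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Suppose that $\beta\to0$ along a sequence in $\mathcal E$. Along it we can write
\[
h_\beta(ae/\beta)=\beta^{-2}(a/a_\beta)^{\gamma'},\qquad a>0,
\]
for some $a_\beta>0$. Note that $\gamma'-1\sim\beta^2/(2\ln2)$.

\step1 We show that $a_\beta=1+O(\beta^2)$. Put $\lambda=a_\beta e/\beta$. The last inequality in \eqref{eq:h} gives $a_\beta\le1+\beta^2\ln2$.

Next, let $x$ maximize $G_\lambda$. By \eqref{eq:h}, $G_\lambda(x)\ge e^{\beta^{-2}}$ and
\[
G_{2\lambda}(x)/G_\lambda(x)^2\le2\exp\big((2^{\gamma'}-2)\beta^{-2}\big)\le C .
\]
The Paley--Zygmund inequality gives $\PP(\lambda Z^{[x]}\ge\beta^{-2}-\ln2)\ge c$, uniformly along the sequence. On the other hand, maximizing $e^{\beta x}(Z-xW)$ over $x$ shows that
\[
\lambda Z^{[x]}\le a_\beta\,\beta^{-2}\exp\big(\ln W_\infty(\beta)-\beta(\ln W_\infty)'(\beta)\big).
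\]
As $W_\infty$ is analytic and $W_\infty(0)=1$, the exponent divided by $\beta^2$ converges almost surely, and so it is tight. Hence $a_\beta\ge1-C\beta^2$.

Passing to a subsequence, we obtain $d\in\R$ such that, for all $a>0$,
\begin{equation}\label{eq:hlim}
h_\beta(ae/\beta)-a\beta^{-2}\longrightarrow da+\frac{a\ln a}{2\ln2}.
\end{equation}

\step2 Let $w_s(\beta)=e^{\beta s}W_\infty(\beta)$ and
\[
U_\beta(s):=\beta^{-2}-\frac e\beta Z^{[s-1/\beta]}=\frac{1-w_s(\beta)+\beta w_s'(\beta)}{\beta^2}.
\]
Almost surely, and locally uniformly in $s$, this converges as $\beta\to0$ to
\[
U_0(s)=\tfrac12w_s''(0)=\lim_{n\to\infty}2^{-n-1}\sum_{|u|=n}\big((s+S_u)^2-n\big).
\]
The Haar basis diagonalizes the covariance matrix of $(S_u)_{|u|=n}$. The eigenvalues are $2^n-1$ on constants, and $2^{n-k}-1$ with multiplicity $2^k$ for $0\le k<n$. Thus $2U_0(s)$ has the law of
\[
(s+N)^2-1+\sum_{k\ge0}2^{-k}\sum_{i=1}^{2^k}(N_{k,i}^2-1),
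\]
where $N$ and the $N_{k,i}$ are independent standard Gaussian variables. Consequently
\[
\E e^{-aU_0(s)}=\frac{1}{\sqrt{1+a}}\exp\Big(\frac a2+\Psi(a)-\frac{as^2}{2(1+a)}\Big),\qquad\Psi(a):=\frac12\sum_{k\ge0}\big(a-2^k\ln(1+2^{-k}a)\big).
\]

\step3 By \eqref{eq:h}, $\ln\sup_s\E e^{-aU_\beta(s)}$ differs from the left-hand side of \eqref{eq:hlim} by at most $\ln2$. Applied with $2a$, this bounds $e^{-aU_\beta(s)}$ in $L^2$. So $\E e^{-aU_\beta(s)}\to\E e^{-aU_0(s)}$ locally uniformly in $s$, and uniformly by unimodality. Comparing suprema gives, with $d'=d-\frac12$,
\[
\Psi(a)=d'a+\frac{a\ln a}{2\ln2}+O(\ln a),\qquad a\to\infty .
\]
We now compute the limit of $2^{-n}\Psi(2^na)-na/2$ in two ways, from this estimate and from the definition of $\Psi$:
\[
\Psi(a)-\frac12\sum_{k<0}2^k\ln(1+2^{-k}a)=d'a+\frac{a\ln a}{2\ln2},\qquad a>0 .
\]
Differentiating twice yields $\sum_{k\in\mathbb Z}2^k(2^k+a)^{-2}=1/(a\ln2)$. Both sides are meromorphic on $\CC\setminus\{0\}$, but only the left one has a pole at $a=-1$. This contradiction proves the lemma.
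\end{proof}

\appendix

\section{Proof of Lemmas in Sections~\ref{sec:laplace} and~\ref{sec:osc}}

Completing the square shows that, whenever $g_*\varphi$ is bounded,
\begin{equation}\label{eq:Q}
T(g_*\varphi)=g_*\cdot(Q\varphi)^2\ \text{ on }\CC,\qquad Q\varphi(w):=\pi^{-1/2}\int_\R e^{-(y-w/2)^2}\varphi(y)\,dy .
\end{equation}
For real $x$ we have $Q\varphi(x)=\E\varphi(x/2+\xi/\sqrt2)$.

\subsection{Proof of Lemma~\ref{lem:local}}
We factor out multiplication by constants and translations, and show that what remains is a contraction.

\step1 For $(\sigma,g)$ near $(1,g_*)$ define
\[
b=\sigma\frac{(T_\sigma g)'(0)}{T_\sigma g(0)},\qquad a=\ln\frac{T_\sigma g(b)}2,\qquad\cR_\sigma g=e^{-a}\,T_\sigma g(\cdot+b).
\]
These depend holomorphically on $(\sigma,g)$ and are real for real data. At $g=g_*^\sigma$ we have $a=b=0$ and $\cR_\sigma g=g$.

By \eqref{eq:Q}, the differential of $\cR_1$ at $g_*$ is $\Pi L$, where
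\[
L(g_*\varphi)=2g_*Q\varphi,\qquad\Pi(g_*\varphi)(x)=g_*(x)\big(\varphi(x)-\varphi(0)-x\varphi'(0)\big).
\]
Since $Q$ preserves affine functions, $(\Pi L)^n=\Pi L^n$. Let $\eps=g_*\varphi\in\cC$, so that $|\varphi(y)|\le\|\eps\|e^{y^2/2}$. We have $Q^n\varphi(x)=\chi(2^{-n}x)$, where $\chi(t)=\E\varphi(t+s_n\xi)$ and $s_n^2\in[\frac12,\frac23]$. Using $(t+s_n\xi)^2\le5t^2+\frac56\xi^2$,
\[
|\chi''(t)|=s_n^{-2}\big|\E[(\xi^2-1)\varphi(t+s_n\xi)]\big|\le C\|\eps\|e^{5t^2/2}.
\]
By Taylor's formula, for $n\ge2$,
\[
|(\Pi L)^n\eps(x)|\le C\,2^ng_*(x)\,4^{-n}x^2e^{5x^2/32}\|\eps\|\le C2^{-n}\|\eps\| .
\]

\step2 It follows that $\Pi L$ has operator norm less than $\rho$ for some equivalent norm on $\cC$. By continuity of the differential, $\cR_\sigma$ is $\rho$-Lipschitz in this norm on a fixed ball around $g_*$, for all $\sigma$ near $1$. It fixes $g^\sigma_*$, which is close to $g_*$. Hence $\|\cR_\sigma^ng-g_*^\sigma\|\le C\rho^n$ for $(\sigma,g)$ in a neighbourhood $\cU$ of $(1,g_*)$.

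Let $a_n,b_n$ be the values of $a,b$ at $(\sigma,\cR_\sigma^ng)$. They are $O(\rho^n)$, so
\[
\mathsf h=\sum_{k\ge0}2^{-k-1}a_k,\qquad\mathsf m=\sum_{k\ge0}b_k
\]
are bounded and holomorphic on $\cU$. By induction, $T_\sigma^ng=e^{A_n}\cR_\sigma^ng(\cdot-B_n)$ with $A_n=\sum_{k<n}2^{n-1-k}a_k$ and $B_n=\sum_{k<n}b_k$. Both $A_n-2^n\mathsf h$ and $\mathsf m-B_n$ are $O(\rho^n)$. Therefore, in $\cC$,
\[
e^{-2^{n+1}\mathsf h}\,T_\sigma^{n+1}g(\cdot+\mathsf m)=e^{2(A_n-2^n\mathsf h)}\,(T_\sigma\cR_\sigma^ng)(\cdot+\mathsf m-B_n)=g_*^\sigma+O(\rho^n),
\]
which is the claim.\qed

\subsection{Proof of Lemma~\ref{lem:relative}}
Let $x=\re w$. Put $Y_\varnothing=x$, and $Y_v=Y_u/2+\xi_v/\sqrt2$ when $v$ is a child of $u$. Iterating \eqref{eq:Q} gives
\[
\frac{T^k(g_*+\eps)(w)}{g_*(w)}=\E\Big[\Xi\prod_{|u|=k}\Big(1+\frac{\eps(Y_u)}{g_*(Y_u)}\Big)\Big],\qquad\Xi=\prod_{|v|=1}e^{(Y_v-x/2)^2-(Y_v-w/2)^2}.
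\]
Here $\E\Xi=1$ and $|\Xi|=e^{(\im w)^2/2}$. Each $Y_u$ with $|u|=k$ has mean $2^{-k}x$. Their covariance matrix has non-negative entries and row sums $\frac12\sum_{i<k}4^{-i}2^i=1-2^{-k}$. So for any set $V$ of these vertices, the covariance matrix $\Sigma$ of $(Y_u)_{u\in V}$ satisfies $\mathrm{Id}-\Sigma\ge2^{-k}\mathrm{Id}$. With $\bar y$ the vector of means,
\[
\E\prod_{u\in V}e^{Y_u^2/2}=\frac{\exp\big(\frac12\langle\bar y,(\mathrm{Id}-\Sigma)^{-1}\bar y\rangle\big)}{\sqrt{\det(\mathrm{Id}-\Sigma)}}\le\big(2^{k/2}e^{2^{-k-1}x^2}\big)^{|V|}.
\]
Expanding the product and summing over non-empty $V$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:analytic}}
Lemma~\ref{lem:expmom} gives no control on the expectation defining $G$ when $\beta$ is not real. We therefore continue the solution of the recursion instead. Fix $\beta_0\in(0,\beta_c)$ and $1<p<2\wedge(\beta_c/\beta_0)^2$. Throughout, $\beta$ is close to $\beta_0$, $\Phi=\ln2-\beta^2/2$, and $k$ ranges over $\{s,s+1,\dots\}$. We write $v=ke^x$.

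\step1 For real $\beta$ put
\[
u_k^\beta(x)=G_{\beta q^k}\Big(\frac{x+k\Phi}\beta\Big)=\E e^{V_k(x)},\qquad V_k(x)=e^x\big(\beta Z-(x+k\Phi)W\big).
\]
Then \eqref{eq:rec} reads
\begin{equation}\label{eq:u}
u_k=(\cK_\beta u_{k+1})^2,\qquad\cK_\beta u:=P_{\beta^2}u\big(\cdot-\tfrac{\beta^2}2-\ln2\big).
\end{equation}
For complex $\beta$ let $\ell_k(x)=(x+k\Phi)e^x$ and $\hat u^\beta_k=e^{-\ell_k}$. We have
\[
2\cK_\beta\ell_{k+1}=\ell_k,\qquad\re\ell_k\ge-1,\qquad|\ell_k|\le Cv(1+|\ln v|).
\]
In particular $\hat u_k$ is uniformly bounded, and $|\hat u_k-1+\ell_k|\le C|\ell_k|^2\le C(v^p+v^3)$.

Let $\cB$ be the Banach space of sequences $\eps=(\eps_k)$ in $\cC$ for which the norm $\sup_{k,x}|\eps_k(x)|/(v\wedge1)^p$ is finite, and set
\[
\mathcal F(\beta,\eps)_k=\big(\cK_\beta(\hat u^\beta_{k+1}+\eps_{k+1})\big)^2-\hat u^\beta_k .
\]
For $\eps$ in a bounded subset of $\cB$, these functions are uniformly bounded. The kernel of $\cK_\beta$ has Gaussian decay, so for $v\le1$ we have $\cK_\beta(\hat u_{k+1}+\eps_{k+1})=1-\ell_k/2+O(v^p)$, and hence $\mathcal F(\beta,\eps)_k=O(v^p)$. Thus $\mathcal F$ is a locally bounded, and therefore holomorphic, map into $\cB$. The equation $\mathcal F(\beta,\eps)=\eps$ says that $\hat u^\beta+\eps$ solves \eqref{eq:u}.

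\step2 For real $\beta$ we have $u^\beta-\hat u^\beta\in\cB$. Indeed, by Lemma~\ref{lem:expmom} every moment of $e^{V_k(x)}$ is bounded uniformly in $k$ and $x$. Take $p<p_1<p_2<2\wedge\gamma$. The same lemma shows that $Z,W\in L^{p_2}$, so $\|V_k(x)\|_{L^{p_2}}\le Cv(1+|\ln v|)$, and that $\E V_k(x)=-\ell_k(x)$. The bound $|e^V-1-V|\le C|V|^{p_1}(1+e^V)$ and H\"older's inequality then give $u_k^\beta=1-\ell_k+O(v^p)$ for $v\le1$.

\step3 Choose $\theta<1$ such that $2^{1-p}e^{p(p-1)\beta^2/2}\le\theta$ for all real $\beta$ near $\beta_0$. Choose $\eta\in(0,\frac1{16})$ such that $\theta_1:=\max((1+\eta)^2\theta,\frac12)<1$. Call a sequence $(w_k)$ in $\cC$ \emph{$\eta$-good} if, for some $R$ and all large $k$, we have $|w_k|\le1+\eta$ everywhere and $|w_k|\le\eta$ where $v\ge R$.

For real $\beta$, the sequence $u^\beta$ is $\eta'$-good for every $\eta'>0$. Indeed, Jensen's inequality gives $\|u_k^\beta\|\le\|u_s^\beta\|^{q^{k-s}}\to1$. Moreover, if $k\to\infty$ and $v\to\infty$, then eventually $x\ge-\ln k\ge-k\Phi/2$, so that $V_k(x)\le v(\beta Z/k-\Phi W/2)\to-\infty$. By uniform integrability, $u_k^\beta(x)\to0$.

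Let $\omega_k(x)=(1\wedge(v/R))^p$. For real $\beta$ we have $2\cK_\beta\omega_{k+1}\le\min\big(2,\theta(1+1/k)^p(v/R)^p\big)$. Hence, if $w$ is $\eta$-good and $R,k_0$ are large enough,
\begin{equation}\label{eq:contr}
2|w_k|^{1/2}\,\cK_\beta\omega_{k+1}\le\theta_1\omega_k,\qquad k\ge k_0 .
\end{equation}
Note that $\sup_k\|\eps_k/\omega_k\|$ is an equivalent norm on $\cB$.

\step4 At $(\beta_0,u^{\beta_0}-\hat u^{\beta_0})$, the differential $\partial_\eps\mathcal F$ maps $\delta$ to the sequence $2(u_k^{\beta_0})^{1/2}\cK_{\beta_0}\delta_{k+1}$. By \eqref{eq:contr} it is a strict contraction on the components $k\ge k_0$. In the equation $(\mathrm{Id}-\partial_\eps\mathcal F)\delta=\delta'$, the finitely many other components are then determined one after another. So $\mathrm{Id}-\partial_\eps\mathcal F$ is invertible. The implicit function theorem gives a holomorphic map $\beta\mapsto\eps^\beta\in\cB$ such that $\tilde u^\beta=\hat u^\beta+\eps^\beta$ solves \eqref{eq:u} and $\tilde u^{\beta_0}=u^{\beta_0}$.

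The values $\tilde u_k^\beta(x)$ are uniformly bounded and holomorphic in $\beta$, so $\sup_k\|\tilde u_k^\beta-u_k^{\beta_0}\|\to0$ as $\beta\to\beta_0$. Thus $\tilde u^\beta$ is $\eta$-good for $\beta$ near $\beta_0$. For real $\beta$, the difference $\delta=u^\beta-\tilde u^\beta$ lies in $\cB$ by Step 2, and \eqref{eq:u} gives
\[
|\delta_k|\le\big(|u_k^\beta|^{1/2}+|\tilde u_k^\beta|^{1/2}\big)\,\cK_\beta|\delta_{k+1}| .
\]
By \eqref{eq:contr}, $\delta_k=0$ for large $k$, and then for all $k$. So $\beta\mapsto u_s^\beta\in\cC$ extends holomorphically to a neighbourhood of $\beta_0$.

\step5 Let $g^\beta(x)=u_s^\beta(\beta_0x)$ and $\sigma=\beta^2/\beta_0^2$. For real $\beta$, a change of variable shows that $\|T_\sigma^ng^\beta\|=\|T^nG_{\beta q^s}\|$. At $\beta=\beta_0$, the function $g^\beta$ is a translate of $G_{\beta q^s}$. By Lemma~\ref{lem:global}, there are an integer $j$ and real numbers $x_0,c_0$ such that the pair $\big(\sigma,e^{-c_0}T_\sigma^jg^\beta(x_0+\cdot)\big)$ lies in $\cU$ for $\beta=\beta_0$, and hence for all nearby $\beta$. For real $\beta$ near $\beta_0$, Lemma~\ref{lem:local} gives
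\[
h_\beta(\beta q^s)=2^{-j}\Big[c_0+\mathsf h\big(\sigma,e^{-c_0}T_\sigma^jg^\beta(x_0+\cdot)\big)\Big],
\]
and the right-hand side is holomorphic in $\beta$.\qed

\begin{thebibliography}{BFOW88}

\bibitem[BB93]{BB93} J.~D. Biggins and N.~H. Bingham. Large deviations in the supercritical branching process. \emph{Adv. Appl. Probab.} 25:757--772, 1993.

\bibitem[BFOW88]{BFOW} L.~Brekke, P.~G.~O. Freund, M.~Olson and E.~Witten. Non-archimedean string dynamics. \emph{Nuclear Phys. B} 302:365--402, 1988.

\bibitem[Big92]{Big92} J.~D. Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} 20:137--151, 1992.

\bibitem[BS73]{BS73} P.~M. Bleher and Ya.~G. Sinai. Investigation of the critical point in models of the type of Dyson's hierarchical models. \emph{Comm. Math. Phys.} 33:23--42, 1973.

\bibitem[BV23]{BV23} B.~Bonnefont and V.~Vargas. The left tail of the subcritical derivative martingale in a branching random walk. arXiv:2312.13811, 2023.

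\bibitem[CG13]{CG13} O.~Costin and G.~Giacomin. Oscillatory critical amplitudes in hierarchical models and the Harris function of branching processes. \emph{J. Stat. Phys.} 150:471--486, 2013.

\bibitem[CHM25]{CHM} X.~Chen, Y.~Huang and H.~Ma. Left tail of the derivative martingale in a Gaussian BRW in the entire subcritical regime. arXiv:2508.11983, 2025.

\bibitem[FHL24]{FHL} M.~Fels, L.~Hartung and O.~Louidor. Gaussian free field on the tree subject to a hard wall. I: Bounds; II: Asymptotics. arXiv:2409.00541 and arXiv:2409.00422, 2024.

\bibitem[FW09]{FW09} K.~Fleischmann and V.~Wachtel. On the left tail asymptotics for the limit law of supercritical Galton--Watson processes in the B\"ottcher case. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 45:201--225, 2009.

\bibitem[Har48]{Har48} T.~E. Harris. Branching processes. \emph{Ann. Math. Statist.} 19:474--494, 1948.

\bibitem[Ibr56]{Ibr56} I.~A. Ibragimov. On the composition of unimodal distributions. \emph{Theory Probab. Appl.} 1:255--260, 1956.

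\bibitem[LRV22]{LRV22} H.~Lacoin, R.~Rhodes and V.~Vargas. Path integral for quantum Mabuchi K-energy. \emph{Duke Math. J.} 171:483--545, 2022.

\bibitem[Mol96]{Mol96} G.~M. Molchan. Scaling exponents and multifractal dimensions for independent random cascades. \emph{Comm. Math. Phys.} 179:681--702, 1996.

\bibitem[vBE65]{vBE} B.~von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36:299--303, 1965.

\end{thebibliography}

\end{document}
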